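# Sharp bounds for the singular set of the fractional harmonic map heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s\in(0,1)$ and every closed target $N$ we construct a global, partially regular weak solution of $(\partial_t-\Delta)^su\perp T_uN$ on $\mathbb R^m$. With $k=\lceil 2s\rceil$, its singular set has locally finite $(m+2-k)$-dimensional parabolic measure. Every positive time slice of this set is $(m-k)$-rectifiable and has finite Minkowski content. For $s\neq\frac12$ these dimensions are sharp and lie strictly below the previously known bound. In that range the Ginzburg–Landau approximations also converge strongly, so the solution is stationary.

## 1. Introduction

### 1.1 Setting

Let $m\ge1$ and $0<s<1$. Let $N\subset\mathbb R^\ell$ be a closed smooth submanifold, and let $u_0\in\dot H^s(\mathbb R^m;N)$. We study
$$(\partial_t-\Delta)^su\perp T_uN\quad(t>0),\qquad u=u_0\quad(t\le0).\tag{1.1}$$
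Write $X=(x,y)\in\mathbb H=\mathbb R^m\times[0,\infty)$, identify $x$ with $(x,0)$, and put
$$a=1-2s,\quad d\omega=y^adX,\quad \Delta_a=y^{-a}\operatorname{div}(y^a\nabla),\quad \partial_y^a=\lim_{y\downarrow0}y^a\partial_y .$$
Let $U_0$ be the Caffarelli–Silvestre extension of $u_0$, and set $E_0=\frac12\int|\nabla U_0|^2d\omega$. The trace of $U$ on $\{y=0\}$ is written $u$.

Following [HSSW], a *weak solution* is a bounded map $U:\mathbb H\times\mathbb R\to\mathbb R^\ell$ with $U=U_0$ for $t\le0$, $\partial_tU\in L^2(d\omega\,dt)$, $\nabla U\in L^\infty_tL^2(\omega)$ and $u\in N$ a.e., such that
$$\iint(\partial_tU\cdot\Psi+\nabla U\cdot\nabla\Psi)\,d\omega\,dt=0.\tag{1.2}$$
Here $\Psi$ is any bounded map with compact support in $\mathbb H\times(0,\infty)$, with $\nabla\Psi\in L^2(d\omega\,dt)$ and with trace in $T_uN$ a.e.

For a vector field $\xi$ on $\mathbb H$ put
$$\mathcal T(U,\xi)=\partial_tU\cdot(\xi\cdot\nabla U)+\sum_{i,j}\partial_i\xi^j\,\partial_iU\cdot\partial_jU-\tfrac12|\nabla U|^2\,y^{-a}\operatorname{div}(y^a\xi).$$
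A weak solution is *stationary* if
$$\iint\mathcal T(U,\xi)\,d\omega\,dt=0,\qquad \iint\Big(\phi|\partial_tU|^2+\partial_tU\cdot(\nabla\phi\cdot\nabla U)-\tfrac12|\nabla U|^2\partial_t\phi\Big)d\omega\,dt\le0\tag{1.3}$$
for all $\xi,\phi\in C_c^\infty(\mathbb H\times(0,\infty))$ with $\xi$ tangent to $\{y=0\}$ and $\phi\ge0$. This implies the stationarity condition of [DHSW].

Let $\Pi$ be the nearest point projection onto $N$, smooth on $\{\operatorname{dist}(\cdot,N)\le\delta_N\}$. Fix a smooth $F\ge0$ with $F^{-1}(0)=N$ that is constant on $\{|p|\ge M\}$ and satisfies
$$\nabla F(p)=\kappa(p)(p-\Pi p),\quad\kappa(p)\ge\kappa_0>0,\qquad\text{if }\operatorname{dist}(p,N)\le\delta_N.$$
Truncations of $\operatorname{dist}(p,N)^2$ are examples, as are truncations of $(1-|p|^2)^2/4$ for spheres. The Ginzburg–Landau approximation $U_\lambda$, $\lambda>0$, solves
$$\partial_tU=\Delta_aU,\qquad\partial_y^aU=\lambda\nabla F(u)\tag{1.4}$$
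for $t>0$, with $U_\lambda=U_0$ for $t\le0$.

We write $D_r(x)\subset\mathbb R^m$ and $B_r(x)\subset\mathbb H$ for Euclidean balls. The balls $P_r(z)$ and the Hausdorff measures $\mathcal P^\alpha$ refer to the parabolic norm $\|(x,t)\|=\max(|x|,|t|^{1/2})$. Constants may always depend on $m,s,N,F$. From Section 3 on they never depend on $\lambda$.

### 1.2 Previous results

* Hyder, Segatti, Sire and Wang [HSSW] treat $s=\frac12$. They construct a weak solution that is smooth off a closed set $\Sigma$ of locally finite $\mathcal P^{m+1}$ measure, with $\mathcal H^{m-1}(\Sigma_t)<\infty$. For $m\ge2$ it is smooth at large times. They leave $s\ne\frac12$ open.
* Badran and Cozzi [BC] prove small energy regularity for (1.4) for all $s$, with the quartic potential of the sphere. The standard covering argument turns such an estimate into the dimension bound $m+2-2s$.
* Du, Huang, Schikorra and Wang [DHSW] prove $\mathcal P^{m+2-2s}(\Sigma)=0$ for sphere-valued solutions that are *assumed* stationary. They also announce an extension of [HSSW] to $s\neq\frac12$.
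* Das, Hyder and Sire [DHS] analyse defect measures and bubbling for $s=\frac12$.

The arXiv statement of [HSSW, Theorem 1.1] prints the exponent $m$ in place of $m+1$. The scale-invariant energy carries the factor $r^{-(m+1)}$, so the covering argument there gives $m+1$. This is also how [DHSW] quote the theorem.

### 1.3 New results

Put
$$k=\lceil2s\rceil=\begin{cases}1,&s\le\frac12,\\2,&s>\frac12,\end{cases}\qquad d=m-k.$$

**Theorem A.** Every sequence $\lambda_j\to\infty$ has a subsequence along which $U_{\lambda_j}$ converges to a weak solution $U$ of (1.1). Its trace $u$ is smooth off a relatively closed set $\Sigma\subset\mathbb R^m\times(0,\infty)$. If $m<2s$, then $\Sigma=\emptyset$. If $m\ge2s$, then for each $\tau>0$ there are $C,r_0>0$, depending on $E_0$ and $\tau$, such that (a)–(c) hold.

**(a)** For every $t\ge\tau$ and $0<r\le r_0$,
$$\big|\{x:\operatorname{dist}(x,\Sigma_t)<r\}\big|+\big|\{x\notin\Sigma_t:|\nabla u(x,t)|>1/r\}\big|\le Cr^k.$$

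**(b)** For every $t\ge\tau$, the slice $\Sigma_t$ is countably $(m-k)$-rectifiable and $\mathcal H^{m-k}(\Sigma_t)\le C$.

**(c)** For $\tau\le t_1\le t_2$ we have $\mathcal P^{m+2-k}(\Sigma\cap\{t_1\le t\le t_2\})\le C(t_2-t_1)$.

In addition:

**(d)** If $s\ne\frac12$, then locally in $\{t>0\}$ and up to $\{y=0\}$ we have $\nabla U_{\lambda_j}\to\nabla U$ strongly in $L^2(d\omega\,dt)$ and $\lambda_jF(u_{\lambda_j})\to0$ in $L^1$. The solution $U$ is stationary.

**(e)** If $m>2s$, then for $t\ge T_0=CE_0^{2/(m-2s)}$ the map $u$ is smooth and $|\nabla^ju|\le C_jt^{-j/2}$. As $t\to\infty$, it converges uniformly on $\mathbb R^m$ to a point of $N$.

**Theorem B (sharpness).** Suppose that either $s>\frac12$, $m\ge2$ and $N=\mathbb S^1$, or $s<\frac12$ and $N=\mathbb S^0$. Then there is $u_0$ with the following property. If *any* weak solution has trace continuous off a relatively closed set $\Sigma$, then $\mathcal P^{m+2-k}(\Sigma)>0$, and $\mathcal H^{m-k}(\Sigma_t)>0$ for all small $t>0$.

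For $s<\frac12$ the same conclusion holds for every sphere, for the solution of Theorem A with radial $F$.

For the space-time singular set the comparison is as follows.

| | earlier dimension bound (spheres) | here (any closed $N$, finite measure) |
|---|---|---|
| $s<\frac12$ | $m+2-2s$ | $m+1$, sharp |
| $s>\frac12$ | $m+2-2s$ | $m$, sharp |

Part (d) shows that for $s\ne\frac12$ the stationary solutions studied in [DHSW] exist for all finite-energy data. At $s=\frac12$ we do not lower the dimension $m+1$, and we do not claim the printed exponent $m$. There the additions to [HSSW] are (a) and the rectifiability of every slice.

**Method and credit.** The approximation scheme goes back to Chen and Struwe [CS]. Section 3 uses Schoen's point-picking argument and the boundary Bochner inequality of [BC]. The barrier in Lemma 3.1 replaces their use of the structure of the sphere.

In the elliptic problem, Millot–Sire–Wang [MSW] and Millot–Pegon–Schikorra [MPS] exploited the non-integrality of $m-2s$ through Marstrand's theorem. Quantitative elliptic results are in [WWW, HXZ]. Section 4 follows the method of Naber and Valtorta [NV], which Fu–Wang–Wu–Zhang [FWWZ] applied to time slices of the classical harmonic map flow. We apply it directly to the approximations, using the inequality $d+1>m-2s$. No strong compactness is needed beforehand; it follows from the resulting estimate.

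## 2. Preliminaries

### 2.1 The linear operator

Let $p_t$ be the heat kernel of $\mathbb R^m$ and $K(x,t)=|\Gamma(-s)|^{-1}t^{-1-s}p_t(x)\mathbf 1_{t>0}$. Then
$$L_sv(z):=(\partial_t-\Delta)^sv(z)=\int(v(z)-v(z-\zeta))K(\zeta)\,d\zeta,$$
where one integrates first in space. The operator extends to bounded $v$ by duality. By [NS, ST], the function
$$V(\cdot,y,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\sigma}\,p_\sigma*v(\cdot,t-\sigma)\,\frac{d\sigma}{\sigma^{1+s}}\tag{2.1}$$
solves $\partial_tV=\Delta_aV$ with trace $v$, and $-\partial_y^aV=c_sL_sv$ for a constant $c_s>0$. For bounded $v$ this holds in distributions, by mollification in $(x,t)$.

Formula (2.1) gives the only bounded solution on $\mathbb H\times\mathbb R$ with trace $v$. Indeed, by the maximum principle the mollified difference of two such solutions is bounded by $C\int_0^{y/\sqrt{t-t_1}}\sigma^{-a}e^{-\sigma^2/4}d\sigma$ for $t>t_1$. Now let $t_1\to-\infty$.

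Below, $C^\beta_*$ is the Hölder–Zygmund space for the *Euclidean* distance in $(x,t)$, and $C^0_*$ stands for $L^\infty$.

**Lemma 2.1.** If $v$ is bounded and $L_sv\in C^\beta_*$ on an open set, with $\beta\ge0$, then $v\in C_*^{\beta+s}$ locally there, with the corresponding estimate.

*Proof.* The fundamental solution of $L_s$ is $\Gamma_s=\Gamma(s)^{-1}t^{s-1}p_t(x)\mathbf 1_{t>0}$. Let $J=\chi\Gamma_s$, where $\chi$ is a cutoff of small support equal to $1$ near $0$. Then $L_sJ=\delta_0+J'$, where $J'=-L_s((1-\chi)\Gamma_s)$ is smooth. Off the support of $J$ we have $J'=-K*J$, so all derivatives of $J'$ are integrable. Thus $v=J*L_sv-J'*v$, and the last term is smooth. Finally,
$$\|J(\cdot+h)-J\|_{L^1}\le C\int_0^1t^{s-1}\min(1,|h|/t)\,dt\le C|h|^s.$$
So $J\in B^s_{1,\infty}$, and convolution with $J$ maps $C_*^\beta$ to $C_*^{\beta+s}$. ∎

### 2.2 The approximations

For a solution of (1.4) define a measure on $\mathbb H$ by
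$$\mu_t=\tfrac12|\nabla U(t)|^2\,d\omega+\lambda F(u(t))\,dx|_{\{y=0\}}.$$

**Lemma 2.2.** The solution $U_\lambda$ exists, is unique in the energy class, and satisfies
$$|U_\lambda|\le M,\qquad\mu_t(\mathbb H)+\int_0^t\!\!\int|\partial_tU_\lambda|^2d\omega\,dt\le E_0,\qquad c_sL_su_\lambda=-\lambda\nabla F(u_\lambda)\quad(t>0).$$
On $\{t\ge\tau\}$, with $\tau>0$, each derivative $V$ of $U_\lambda$ in $(x,t)$ is bounded and continuous. So is $y^a\partial_yV$ for $0\le y\le1$.

*Proof.* We use the trace inequality
$$\|v\|_{L^2(\mathbb R^m)}^2\le\sigma\|\nabla V\|_{L^2(\omega)}^2+C_\sigma\|V\|^2_{L^2(\omega)}\qquad(\sigma>0).\tag{2.2}$$
Since $D^2F$ is bounded, (2.2) shows that the energy is semiconvex on the affine Hilbert space $U_0+L^2(\omega)$. It is also lower semicontinuous. Its gradient flow [Br] is the unique solution, and it satisfies the energy inequality. Testing with $(|U|-M)_+U/|U|$ gives $|U|\le M$, since the boundary term vanishes.

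Extended by $U_0$ to $t\le0$, the solution is given by (2.1). This yields the equation for $u_\lambda$. Iterating Lemma 2.1 bounds all derivatives of $u_\lambda$ on $\{t\ge\tau\}$. The claim about $V$ then follows from (2.1). The claim about $y^a\partial_yV$ follows by integrating $\partial_y(y^a\partial_yV)=y^a(\partial_t-\Delta_x)V$ from $y=1$. ∎

From now on a *solution* of (1.4) means one with this regularity and with $|U|\le M$. This justifies the integrations by parts below. The rescaling $U(x_0+\rho X,t_0+\rho^2t)$ is again a solution, with parameter $\rho^{2s}\lambda$.

Testing (1.4) with $\phi\,\partial_tU$ and with $\xi\cdot\nabla U$ gives
$$\frac d{dt}\int\phi\,d\mu_t=-\int\big(\phi|\partial_tU|^2+\partial_tU\cdot(\nabla\phi\cdot\nabla U)\big)d\omega,\tag{2.3}$$
$$\int\mathcal T(U,\xi)\,d\omega=\lambda\int F(u)\sum_{i\le m}\partial_i\xi^i\,dx,\tag{2.4}$$
for $\phi,\xi\in C_c^\infty(\mathbb H)$ with $\xi$ tangent to $\{y=0\}$. Taking $\phi$ to be the square of a cutoff in (2.3), we get
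$$\int_{t_1}^{t_2}\!\!\int_{B_R}|\partial_tU|^2d\omega\,dt\le C\Big(1+\frac{t_2-t_1}{R^2}\Big)\sup_{t_1\le t\le t_2}\mu_t(B_{2R}).\tag{2.5}$$

Define
$$G_{x,r}(X)=r^{2s-m-2}e^{-|X-x|^2/4r^2},\qquad\Phi(x,t_0,r)=r^2\int G_{x,r}\,d\mu_{t_0-r^2},$$
$$Z_xU=(X-x)\cdot\nabla U+2(t-t_0)\partial_tU.$$
For $e\in\mathbb R^m$, with all integrands evaluated at time $t_0-r^2$,
$$r\partial_r\Phi=\tfrac12\int|Z_xU|^2G_{x,r}\,d\omega+2sr^2\lambda\int F(u)G_{x,r}\,dx',\tag{2.6}$$
$$e\cdot\nabla_x\Phi=\tfrac12\int Z_xU\cdot\partial_eU\;G_{x,r}\,d\omega.\tag{2.7}$$
The first identity is the monotonicity formula of [HSSW]. To prove both, put $V(Y)=U(x+rY,t_0-r^2)$ and $g=e^{-|Y|^2/4}$. Then
$$\Phi=\tfrac12\int|\nabla V|^2g\,d\omega+\lambda r^{2s}\int F(v)g.$$
Under a variation $\dot V$ the boundary terms cancel, leaving
$$\int(\tfrac12Y\cdot\nabla V-\Delta_aV)\cdot\dot V\,g\,d\omega=\tfrac12\int Z_xU\cdot\dot V\,g\,d\omega.$$
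Take $\dot V=r\partial_rV=Z_xU$ for (2.6), also differentiating $r^{2s}$. Take $\dot V=\partial_eU$ for (2.7).

If $m\ge2s$, monotonicity gives, for all $x$ and all $t,r>0$,
$$r^{2s-m}\mu_t(B_r(x))\le2\Phi(x,t+r^2,r)\le2E_0\,t^{s-m/2}\qquad\text{for }U=U_\lambda.\tag{2.8}$$

## 3. Small energy regularity

Call a solution *regular on $P_r(z)$* if
$$r|\nabla u|+r^2|\partial_tu|+r^{2s}\lambda\operatorname{dist}(u,N)\le1\quad\text{on }P_r(z).$$

**Lemma 3.1.** Suppose $|\nabla u|\le1$ and $|\partial_tu|\le1$ on $P_1$, and $\mu_t(B_1)\le1$ for $|t|<1$. Then $\lambda\operatorname{dist}(u(0,0),N)\le C$.

*Proof.* Suppose first that $\operatorname{dist}(u,N)>\delta_N$ at a point of $P_1$. At that time $F(u)\ge c$ on a subset of $D_1$ of measure at least $c$. Hence $\lambda\le C$, and we are done.

So assume $\operatorname{dist}(u,N)\le\delta_N$ on $P_1$. Write $u(0,0)=p+h\nu$, where $p=\Pi u(0,0)$, $h>0$ and $\nu$ is a unit normal at $p$. Put $w=\nu\cdot(U-p)$. Then $\partial_tw=\Delta_aw$ and $w\le2M$. Since $|\nu\cdot(q-p)|\le C|q-p|^2$ for $q\in N$, the boundary condition gives
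$$w-\frac{\partial_y^aw}{\lambda\kappa(u)}=\nu\cdot(\Pi u-p)\le A(|x|^2+|t|)\quad\text{on }P_1,$$
for a constant $A\ge2M$.

On $\overline{D_1}\times[0,1]\times[-1,0]$ consider
$$\psi=A\Big(|x|^2-t+B(2y^{2s}-y^2)+\frac{4sB}{\lambda\kappa_0}\Big),\qquad B=\frac{2m+1}{1-s}.$$
Since $\Delta_ay^{2s}=0$ and $\Delta_ay^2=4(1-s)$, we have $(\partial_t-\Delta_a)\psi>0$. Also $\psi\ge A\ge w$ where $|x|=1$, $y=1$ or $t=-1$. On $\{y=0\}$,
$$\psi-\frac{\partial_y^a\psi}{\lambda\kappa(u)}\ge A(|x|^2+|t|).$$
A positive maximum of $w-\psi$ would therefore lie on $\{y=0\}$. There $\partial_y^a(w-\psi)\le0$, which contradicts the two boundary inequalities. Hence $h=w(0)\le\psi(0)=C/\lambda$. ∎

**Proposition 3.2.** There are $\epsilon_1,c_1\in(0,1)$ with the following property. If $\mu_t(B_\rho(x))\le\epsilon_1\rho^{m-2s}$ for all $(x,t)\in P_r(z_0)$ and all $\rho\le r$, then $U$ is regular on $P_{c_1r}(z_0)$.

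*Proof.* Take $z_0=0$ and $r=1$. Put $g=\max(|\nabla u|,|\partial_tu|^{1/2})$, and let $z_1$ maximize $(\frac12-\|z\|)g(z)$ on $\overline{P_{1/2}}$. If the maximum is less than $2$, then $g\le8$ on $P_{1/4}$, and Lemma 3.1 at scale $\frac18$ finishes the proof.

Otherwise rescale about $z_1$ by the factor $1/(2g(z_1))$. The new solution has $g\le1$ on $P_2$ and $g(0)=\frac12$, and it satisfies the smallness hypothesis with $r=2$. By Lemma 3.1, $\lambda\operatorname{dist}(u,N)\le C$ on $P_1$.

The Hessian $D^2F$ is Lipschitz, and it is nonnegative on $N$. Hence $D^2F\ge-C\operatorname{dist}(\cdot,N)$. The function $w=|\nabla_xU|^2+|\partial_tU|^2$ therefore satisfies $(\partial_t-\Delta_a)w\le0$ and
$$\partial_y^aw=2\lambda\sum_{\partial\in\{\partial_1,\dots,\partial_m,\partial_t\}}D^2F(u)[\partial u,\partial u]\ge-C_*\quad\text{on }P_1.$$
So $\tilde w=w+C_*y^{2s}/(2s)$ is a nonnegative subsolution with $\partial_y^a\tilde w\ge0$. Consequently, for $\rho<1$,
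$$\tilde w(0)\le C\rho^{2s-m-4}\int_{-\rho^2}^0\int_{B_\rho}\tilde w\,d\omega\,dt.$$
To see this, test with $\phi\,G_{0,\sqrt{-t}}$, where $\phi$ is a cutoff at scale $\rho$ that is radial in $X$. The kernel $G_{0,\sqrt{-t}}$ solves the backward equation, has $\partial_y^aG=0$, and tends to a multiple of $\delta_0$ as $t\uparrow0$. The terms containing derivatives of $\phi$ are bounded by $C\rho^{2s-m-4}$.

By (2.5) we obtain
$$\tfrac1{16}\le w(0)\le C\rho^{2s-m-4}\epsilon_1+C\rho^{2s}.$$
Choosing first $\rho$ and then $\epsilon_1$ small gives a contradiction. ∎

## 4. A uniform covering estimate on each time slice

In this section $m\ge2s$. Then $0\le d\le m-1$ and
$$d+1>m-2s.\tag{4.1}$$

Let $\mathcal A_\Lambda$ be the class of solutions of (1.4) on $\{t\ge-5\}$, with arbitrary $\lambda$, such that
$$\mu_t(B_R(x))\le\Lambda R^{m-2s}\quad\text{for all }x\in\mathbb R^m,\ R>0,\ t\ge-5.\tag{4.2}$$
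This class is preserved by $U\mapsto U(x_0+\rho X,\rho^2t)$ for $\rho\le1$. Constants in this section may depend on $\Lambda$.

For $U\in\mathcal A_\Lambda$ and $0<r\le2$ put $\theta(x,r)=\Phi(x,0,r)$. This function is nondecreasing in $r$. By (4.2), $0\le\theta\le C$ and $|\nabla_x\theta|\le C/r$.

**Lemma 4.1.** There are $\epsilon,c_0>0$ and $b\ge1$ such that, for $U\in\mathcal A_\Lambda$:

1. if $\theta(x,r)<\epsilon$ and $r\le1$, then $U$ is regular on $P_{c_0r}(x,0)$;
2. if $\theta(x,r)\ge\epsilon/2$ and $r\le2$, then $\mu_{-r^2}(B_{br}(x))\ge\frac\epsilon4r^{m-2s}$.

*Proof.* For (1), take $x=0$ and $r=1$. Let $(x_1,t_1)\in P_{1/4}$, $\rho\le\frac14$ and $t_2=t_1+\rho^2$. By monotonicity, Cauchy–Schwarz and (4.2),
$$\rho^{2s-m}\mu_{t_1}(B_\rho(x_1))\le2\Phi(x_1,t_2,\sqrt{1+t_2})\le C\int e^{-|X|^2/6}d\mu_{-1}\le C(\Lambda\,\theta(0,1))^{1/2}.$$
For small $\epsilon$, Proposition 3.2 applies.

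For (2), (4.2) shows that the complement of $B_{br}(x)$ contributes at most $\epsilon/4$ to $\theta(x,r)$ when $b$ is large. ∎

Set
$$S_r=\{x:\theta(x,r)\ge\epsilon\},\qquad W(x,r)=\theta(x,2r)-\theta(x,r).$$
The sets $S_r$ increase with $r$. For a finite measure $\nu$ on $\mathbb R^m$ let
$$\beta_\nu(x,r)^2=r^{-d-2}\inf_V\int_{D_r(x)}\operatorname{dist}(x',V)^2d\nu(x'),$$
where the infimum is over affine $d$-planes.

**Lemma 4.2.** If $x\in S_r$ and $r\le1$, then for every finite measure $\nu$,
$$\beta_\nu(x,r)^2\le Cr^{-d}\int_{D_r(x)}W(x',r)\,d\nu(x').$$

*Proof.* Take $x=0$ and $r=1$.

*Step 1.* We find $R',c>0$ such that, for all orthonormal $e_1,\dots,e_{d+1}\in\mathbb R^m$,
$$I:=\sum_{i=1}^{d+1}\int_{-4}^{-1}\!\int_{B_{R'}}|\partial_{e_i}U|^2d\omega\,dt\ge c.\tag{4.3}$$
Let $\phi$ be a cutoff equal to $1$ on $B_{2b}$ and supported in $B_{3b}$. Put
$$f(x)=\int_{-4}^{-1}\!\int\phi(X-x)\,d\mu_t\,dt.$$
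By Lemma 4.1(2), $f(0)\ge3\epsilon/4$.

Let $V=\operatorname{span}(e_i)$. By Fubini and (4.2), the mean of $f$ over $V\cap D_R$ is at most $C(R+3b)^{m-2s}R^{-d-1}$. By (4.1) we can fix $R$ so that this is at most $\epsilon/4$. Thus $f\le\epsilon/4$ at some point of $V\cap D_R$.

Put $R'=R+3b$. For $e\in\mathbb R^m$, identity (2.4) with $\xi=\phi e$ reads
$$\int\partial_e\phi\,d\mu_t=\int\partial_eU\cdot(\phi\,\partial_tU+\nabla\phi\cdot\nabla U)\,d\omega.$$
Apply this to translates of $\phi$, and use (2.5) and (4.2). We get $|\partial_ef|\le CI^{1/2}$ on $D_R$ for unit vectors $e\in V$. Hence $\epsilon/2\le CRI^{1/2}$, which proves (4.3).

*Step 2.* By homogeneity, assume that $\nu$ is a probability measure on $D_1$. Let $\bar x$ be its mean. Let $\sigma_1\ge\dots\ge\sigma_m$ be the eigenvalues of its covariance matrix, with orthonormal eigenvectors $e_i$. Then $\beta_\nu(0,1)^2\le m\sigma_{d+1}$. Since $Z_xU=Z_{\bar x}U-(x-\bar x)\cdot\nabla_xU$, we have pointwise
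$$\int|Z_xU|^2d\nu(x)=|Z_{\bar x}U|^2+\sum_i\sigma_i|\partial_{e_i}U|^2\ge\sigma_{d+1}\sum_{i\le d+1}|\partial_{e_i}U|^2.$$
Integrate over $B_{R'}\times(-4,-1)$. By (2.6) the left side gives at most $C\int W(x,1)\,d\nu$. By (4.3) the right side gives at least $c\sigma_{d+1}$. ∎

**Lemma 4.3.** Given $\gamma,\delta\in(0,1)$, there is $\eta\in(0,\gamma)$ with the following property. Let $U\in\mathcal A_\Lambda$ and $E\in\mathbb R$, and suppose that $0\in S_\eta$ and $\theta(0,1)\le E-\delta$. Then the set
$$Y=\{x\in D_2:\ E-\eta\le\theta(x,\eta)\le\theta(x,1)\le E\}$$
lies in the $\gamma$-neighbourhood of an affine $(d-1)$-plane. For $d=0$ this means $Y=\emptyset$.

*Proof.* Suppose not. Then there are counterexamples $U_i,E_i$ with $\eta_i\to0$. We can choose points $x^i_0,\dots,x^i_d\in Y_i$, each at distance at least $\gamma$ from the affine hull of its predecessors. Pass to a subsequence with $E_i\to E$ and $x^i_l\to x_l$. The limit points span an affine $d$-plane $V$.

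By Helly's theorem and the Lipschitz bound in $x$, we may also assume that $\theta_i\to\theta_\infty$ pointwise on $\mathbb R^m\times(0,1)$. For all $r\in(0,1)$,
$$\theta_\infty(x_0,r)=E,\qquad\epsilon\le\theta_\infty(0,r)\le E-\delta.\tag{4.4}$$

Adding (2.6) and (2.7) gives
$$\big(r\partial_r+(x-x_l^i)\cdot\nabla_x\big)\theta_i=\tfrac12\int Z_xU_i\cdot Z_{x^i_l}U_i\,G_{x,r}\,d\omega+2sr^2\lambda_i\int F(u_i)G_{x,r}\,dx'.$$
We claim that the right side is $O(\eta_i^{1/2})$ in $L^1_{\rm loc}(\mathbb R^m\times(0,1))$. Apply Cauchy–Schwarz to each term, writing
$$G_{x,r}=G_{x^i_l,r}^{1/2}\,\big(G_{x,r}^2/G_{x^i_l,r}\big)^{1/2}.$$
The integrals of $|Z_{x_l^i}U_i|^2$ and $\lambda_iF(u_i)$ with weight $G_{x_l^i,r}$ are $O(\eta_i)$ after integration in $r$, by (2.6) and the definition of $Y_i$. The other weight is at most $Ce^{-c|X|^2}$, locally uniformly in $(x,r)$. So the other factors are bounded, by (4.2) and (2.5). This proves the claim.

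It follows that, in distributions,
$$\big(r\partial_r+(x-x_l)\cdot\nabla_x\big)\theta_\infty=0,\qquad l=0,\dots,d.$$
Since $\theta_\infty$ is Lipschitz in $x$ and monotone in $r$, these equations make it locally Lipschitz in $(x,r)$. Subtracting them shows that $\theta_\infty$ is invariant under translations parallel to $V$. The equation with $l=0$ gives
$$\theta_\infty(x_0+h(x-x_0),hr)=\theta_\infty(x,r)\qquad(0<h\le1).$$

Translation invariance and (4.4) imply $0\notin V$. Hence the set
$$\{(1-h)x_0+v:\ \tfrac12\le h\le1,\ v\in V-x_0,\ |v|\le1\}\subset D_3$$
is $(d+1)$-dimensional. On it $\theta_\infty(\cdot,r)\ge\epsilon$ for every $r<\frac12$.

Choose an $r$-separated subset with at least $cr^{-d-1}$ points. For large $i$, all these points satisfy $\theta_i(\cdot,r)\ge\epsilon/2$. The balls $B_{br}$ about them have bounded overlap. So Lemma 4.1(2) and (4.2) give $r^{-d-1}r^{m-2s}\le C$. For small $r$ this contradicts (4.1). ∎

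We now use the following result.

**Discrete Reifenberg theorem** [NV, Theorem 3.4]. *Let $d\ge1$. There are $\delta_R,C_R>0$, depending only on $m$, with the following property. Let $D_{\rho_i}(x_i)$ be disjoint balls with $x_i\in D_1$ and $\rho_i\le1$, and let $\nu=\sum\rho_i^d\delta_{x_i}$. If*
$$\int_{D_\sigma(z)}\int_0^\sigma\beta_\nu(x,r)^2\,\frac{dr}r\,d\nu(x)<\delta_R\sigma^d\quad\text{for all }z\in\mathbb R^m,\ 0<\sigma\le2,$$
*then $\sum\rho_i^d\le C_R$.*

**Lemma 4.4.** There are $\delta=\delta(\Lambda)\in(0,1)$ and $C_1=C_1(m)$ with the following property. Let $D_{\rho_i}(x_i)$ be finitely many disjoint balls with
$$\rho_i\le1,\qquad x_i\in D_1\cap S_{\rho_i},\qquad\theta(x_i,1)-\theta(x_i,\rho_i)\le\delta.$$
Then $\sum\rho_i^d\le C_1$.

*Proof.* Let $d=0$. If $0<|x_i-x_j|=r/2\le\frac14$, then Lemma 4.2 with $\nu=\delta_{x_i}+\delta_{x_j}$ gives $\frac18\le C\delta$. So for small $\delta$ the centres are $\frac14$-separated, which suffices.

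Let $d\ge1$, and put $\nu_\sigma=\sum_{\rho_i\le\sigma}\rho_i^d\delta_{x_i}$. We prove by induction on dyadic $\rho\le\frac14$ that
$$\nu_\rho(D_\rho(x))\le C_R\rho^d\quad\text{for all }x.$$
This is trivial for $\rho<\min\rho_i$. Assume it for all dyadic radii below $\rho$. Then
$$\nu_\sigma(D_{2\sigma}(z))\le C_1(m)\sigma^d\quad\text{for all }z\text{ and all }\sigma\le4\rho.\tag{4.5}$$
Indeed, choose a dyadic $\sigma'\in(\sigma/16,\sigma/8]$. The atoms with $\rho_i\le\sigma'$ are controlled by the induction hypothesis. By disjointness, $D_{2\sigma}(z)$ contains boundedly many atoms with $\sigma'<\rho_i\le\sigma$.

Let $\nu$ be the restriction of $\nu_\rho$ to $D_\rho(x)$. By disjointness, $\beta_\nu(x_i,r)=0$ for $r\le\rho_i$. For $r>\rho_i$ we have $x_i\in S_r$, and $\nu\le\nu_r$ on $D_r(x_i)$. For $\sigma\le2\rho$, Lemma 4.2, Fubini and (4.5) therefore give
$$\begin{aligned}\int_{D_\sigma(z)}\int_0^\sigma\beta_\nu^2\,\frac{dr}r\,d\nu&\le C\int_0^\sigma\int_{D_{2\sigma}(z)}W(x',r)\,\frac{\nu_r(D_r(x'))}{r^d}\,d\nu_r(x')\,\frac{dr}r\\&\le C\sum_{x_i\in D_{2\sigma}(z),\ \rho_i\le\sigma}\rho_i^d\int_{\rho_i}^\sigma W(x_i,r)\,\frac{dr}r\le C\delta\sigma^d.\end{aligned}$$
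The last step uses
$$\int_{\rho_i}^\sigma W(x_i,r)\frac{dr}r\le\theta(x_i,2\sigma)-\theta(x_i,\rho_i)\le\delta.$$
For small $\delta$, the Reifenberg theorem at scale $\rho$ closes the induction. Finally, (4.5) with $\rho=\frac14$ and $\sigma=1$ is the assertion. ∎

**Proposition 4.5.** For $U\in\mathcal A_\Lambda$ and $r\le1$, every $r$-separated set $S\subset S_r\cap D_1$ has at most $Cr^{-d}$ points.

*Proof.* Let $n(E)$ be the supremum of $(r/\rho)^d\,\#A$ over all $\rho\in[r,1]$ and all $A\subset S$ such that $A$ lies in a ball of radius $\rho$ and $\theta(\cdot,\rho)\le E$ on $A$. Then $n(E)\le\#S<\infty$, and $n(E)=0$ for $E<0$.

Take $\delta$ from Lemma 4.4. Let $\gamma=\gamma(m)$ be fixed below, and take $\eta$ from Lemma 4.3.

Let $A,\rho$ be admissible for $n(E)$. For $x\in A$ let $\rho_x$ be the largest $\sigma\in[r,\rho]$ with $\theta(x,\sigma)\le E-\delta$, and put $\rho_x=r$ if there is none. By continuity,
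$$\theta(x,\rho)-\theta(x,\rho_x)\le\delta.$$
Selecting greedily by decreasing radius, we obtain disjoint balls $D_{\rho_i}(x_i)$, with $\rho_i=\rho_{x_i}$, such that the sets $A_i=A\cap D_{2\rho_i}(x_i)$ cover $A$. Lemma 4.4 at scale $\rho$ gives
$$\sum\rho_i^d\le C_1\rho^d.$$

If $\rho_i<r/\eta$, separation gives $\#A_i\le C\eta^{-m}(\rho_i/r)^d$.

If $\rho_i\ge r/\eta$, then $\theta(x_i,\rho_i)\le E-\delta$ and $x_i\in S_{\eta\rho_i}$. Apply Lemma 4.3 about $x_i$ at scale $\rho_i$. The points of $A_i$ with $\theta(\cdot,\eta\rho_i)\ge E-\eta$ are covered by $C_2(m)\gamma^{1-d}$ balls of radius $\gamma\rho_i$. The remaining points are covered by $C\eta^{-m}$ balls of radius $\eta\rho_i$. Both radii are at least $r$. Hence
$$\#A_i\le\big(C_2\gamma\,n(E)+C\eta^{-m}n(E-\eta)\big)(\rho_i/r)^d.$$

Summing over $i$ and taking the supremum over $A,\rho$, we find
$$n(E)\le C_1C_2\gamma\,n(E)+C\eta^{-m}\big(1+n(E-\eta)\big).$$
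Fix $\gamma$ with $C_1C_2\gamma\le\frac12$. Then $n(E)\le C(1+n(E-\eta))$. Since $\theta\le C$, a bounded number of iterations proves the claim. ∎

Define the *regularity scale*
$$\mathfrak r_\lambda(x,t)=\sup\{r\le\sqrt t/2:\ U_\lambda\text{ is regular on }P_r(x,t)\}.$$
It is $1$-Lipschitz for the parabolic distance.

**Theorem 4.6.** Let $m\ge2s$ and $\tau>0$. There are $C,r_0>0$, depending on $E_0$ and $\tau$, such that
$$|\{x\in\mathbb R^m:\mathfrak r_\lambda(x,t)<r\}|\le Cr^k\qquad\text{for all }\lambda>0,\ t\ge\tau,\ r\le r_0.$$

*Proof.* Rescale $U_\lambda$ about $(0,t)$ by the factor $\rho_0=\sqrt{\tau/10}$. By (2.8) the result lies in $\mathcal A_\Lambda$ with $\Lambda=2E_0(\tau/2)^{s-m/2}$. Its total energy is at most $E_0\rho_0^{2s-m}$.

By Lemma 4.1(2), $S_1$ is covered by $C$ unit balls. By Proposition 4.5, the set $S_r\subset S_1$ is then covered by $Cr^{-d}$ balls of radius $r$. So $|S_r|\le Cr^k$. By Lemma 4.1(1), $\mathfrak r_\lambda(\rho_0x,t)\ge c_0\rho_0r$ for $x\notin S_r$. ∎

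## 5. Proof of Theorem A

Write $U_j=U_{\lambda_j}$. By Lemma 2.2, local compactness and (2.2), we may pass to a subsequence with the following properties:

* $U_j\to U$ in $L^2_{\rm loc}(\omega)$ and $u_j\to u$ in $L^2_{\rm loc}$, uniformly on bounded time intervals;
* $\nabla U_j$ and $\partial_tU_j$ converge weakly;
* $\mathfrak r_{\lambda_j}$ converges locally uniformly to a $1$-Lipschitz function $\mathfrak r$.

The limit inherits the energy bounds. Since $\int F(u_j(t))\,dx\le E_0/\lambda_j$, the map $u$ takes values in $N$. Define
$$\Sigma=\{\mathfrak r=0\}.$$
If $m<2s$, then $\mu_t(B_\rho)\le E_0\le\epsilon_1\rho^{m-2s}$ for small $\rho$. In that case $\Sigma=\emptyset$ by Proposition 3.2, and the arguments below that concern $\Sigma$ are not needed.

Locally off $\Sigma$, the maps $u_j$ are uniformly Lipschitz in $(x,t)$. There $\lambda_j\nabla F(u_j)$ is uniformly bounded, and for large $j$ it is normal to $N$ at $\Pi u_j$. It therefore converges weakly-$*$ to $-c_sL_su$, which is locally bounded and normal to $T_uN$. Also $|\nabla u|\le1/\mathfrak r$, and $\lambda_jF(u_j)\le C/\lambda_j$ locally off $\Sigma$.

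### Size of the singular set

By Fatou's lemma and Theorem 4.6, $|\{\mathfrak r(\cdot,t)<r\}|\le Cr^k$ for $t\ge\tau$ and $r\le r_0$. This set contains both sets in (a), so (a) follows.

Since $\mathfrak r$ is $1$-Lipschitz, volume comparison shows that for small $r$,
$$\{\mathfrak r(\cdot,t)<2r\}\ \text{is covered by }Cr^{-d}\text{ balls of radius }r.\tag{5.1}$$
In particular $\mathcal H^d(\Sigma_t)\le C$.

If $(x,t')\in\Sigma$ and $|t'-t|\le r^2$, then $\mathfrak r(x,t)\le r$. So $\Sigma\cap\{t_1\le t\le t_2\}$ is covered by $C(1+(t_2-t_1)r^{-2})r^{-d}$ parabolic balls of radius $r$. Letting $r\to0$ gives (c).

Let $T_r(t)=\{X\in\mathbb H:\mathfrak r(x,t)+y<2r\}$, and let $\mu^j_t$ be the energy measure of $U_j$. By (5.1) and (2.8), for $t\ge\tau$ and all $j$,
$$\omega(T_r(t))\le Cr^{k+2-2s},\qquad\mu^j_t(T_r(t))\le Cr^{k-2s}.\tag{5.2}$$

### The limit is a weak solution

Suppose the support of an admissible $\Psi$ avoids $\Sigma$. Passing to the limit in (1.4) gives (1.2), because $L_su$ is normal and the trace of $\Psi$ is tangent.

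For general $\Psi$, use the test map $\chi_r\Psi$. Here $\chi_r=\chi((\mathfrak r+y)/r)$, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By (5.2),
$$\int|\nabla\chi_r|^2d\omega\le Cr^{k-2s}\le C.$$
The term containing $\nabla\chi_r$ is thus at most $C\|\nabla U\|_{L^2(T_r\cap\operatorname{supp}\Psi)}$, which tends to $0$. The other terms converge by dominated convergence. This proves (1.2).

### Smoothness off $\Sigma$

Let $Q(p)$ be the orthogonal projection onto $(T_pN)^\perp$. Off $\Sigma$ we know that $L_su=Q(u)L_su$. Taylor's formula for $\Pi$ gives
$$Q(p)(p-q)=A(p,q)[p-q,p-q]$$
for nearby $p,q\in N$, where $A$ is a smooth family of bilinear maps.

Truncate $K$ to times greater than $h$. The symbols of the resulting operators are bounded by $C(|\xi|^2+|\vartheta|)^s$, where $(\xi,\vartheta)$ is dual to $(x,t)$. They converge pointwise to the symbol of $L_s$ as $h\to0$. Since $u$ is bounded, and is locally Lipschitz off $\Sigma$, the truncated operators applied to $u$ converge to $L_su$ in $H^{-1}_{\rm loc}$ off $\Sigma$. Multiplication by the Lipschitz matrix $Q(u)$ is continuous on that space. Dominated convergence therefore gives
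$$L_su=\int Q(u)\,\delta_\zeta u\;K(\zeta)\,d\zeta,\qquad\delta_\zeta u=u-u(\cdot-\zeta).\tag{5.3}$$

Fix $\sigma$ with $\max(0,2s-1)<\sigma<s$. Suppose that $u\in C_*^\beta$ locally off $\Sigma$, with $\beta\ge1$. For small $\zeta$ we have locally
$$\|\delta_\zeta u\|_{L^\infty}\le C|\zeta|,\qquad\|\delta_\zeta u\|_{C_*^{\beta-\sigma}}\le C|\zeta|^\sigma.$$
The product estimate $\|fg\|_{C_*^\alpha}\le C(\|f\|_\infty\|g\|_{C_*^\alpha}+\|g\|_\infty\|f\|_{C_*^\alpha})$ then gives
$$\big\|A(u,u(\cdot-\zeta))[\delta_\zeta u,\delta_\zeta u]\big\|_{C_*^{\beta-\sigma}}\le C|\zeta|^{1+\sigma}.$$
This is integrable against $K$ near $0$, because $1+\sigma>2s$.

Split (5.3) with a smooth cutoff in $\zeta$. The part near $\zeta=0$ lies in $C_*^{\beta-\sigma}$ by the last estimate. The other part equals $Q(u)(cu-v)$ with $c$ constant and $v$ smooth. Hence $L_su\in C_*^{\beta-\sigma}$, and Lemma 2.1 gives $u\in C_*^{\beta+s-\sigma}$.

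Iterating, $u$ is smooth off $\Sigma$. Every step is quantitative, so scaling yields
$$|\nabla^ju|\le C_j\,\mathfrak r^{-j}.\tag{5.4}$$

### Rectifiability

If $d=0$, the set $\Sigma_t$ is finite. Let $d\ge1$. We use the theorem of Azzam and Tolsa [AT, Corollary 1.3]:

*A measurable set $S$ with $\mathcal H^d(S)<\infty$ is $d$-rectifiable if $\nu=\mathcal H^d|_S$ satisfies $\int_0^1\beta_\nu(x,r)^2\,dr/r<\infty$ for $\nu$-a.e. $x$.*

Rescale about time $t$ as in Theorem 4.6, and let $S$ be the rescaled slice. By Lemma 4.1(1), for each $x\in S$ and $r\le1$, the point $x$ lies in the set $S_r^j$ of $U_j$ for all large $j$. Hence so does any finite subset of $S$. Proposition 4.5, applied at scale $\rho$, therefore gives
$$\nu(D_\rho(x))\le C\rho^d\qquad(\rho\le1).$$
Now Lemma 4.2, Fatou and Fubini give
$$\int\!\!\int_0^1\beta_\nu(x,r)^2\,\frac{dr}r\,d\nu\le C\liminf_j\int\!\!\int_0^1W_j(x,r)\,\frac{dr}r\,d\nu\le C\nu(\mathbb R^m)<\infty.$$
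This completes (b).

### Strong convergence

Let $\phi\ge0$ be a cutoff whose support avoids $\Sigma$. Test (1.4) with $\phi(U_j-U)$. The boundary term tends to $0$, because $\lambda_j\nabla F(u_j)$ is bounded on the support of $\phi$. We obtain
$$\iint\phi\,\nabla U_j\cdot\nabla(U_j-U)\,d\omega\,dt\to0.$$
So both convergences in (d) hold locally off $\Sigma$.

If $s\ne\frac12$, then $k-2s>0$. By (5.2), the energy in $T_r(t)$ tends to $0$ with $r$, uniformly in $j$ and in $t\ge\tau$. Hence both convergences hold across $\Sigma$ as well.

We can now pass to the limit in (2.4) and (2.3), using lower semicontinuity for $\iint\phi|\partial_tU_j|^2$. This gives (1.3) and proves (d).

### Large times

Let $m>2s$. By (2.8), the hypothesis of Proposition 3.2 holds on $P_{\sqrt t/2}(x,t)$ once $t\ge T_0$. So $\mathfrak r\ge c\sqrt t$ there, and (5.4) gives the derivative bounds.

Put $q=2m/(m-2s)$. By the Sobolev inequality there are constants $p(t)\in N$ with $\|u(t)-p(t)\|_{L^q}\le CE_0^{1/2}$. By (2.2), $u(t)-u_0\in L^2$. Hence $p(t)=p$ does not depend on $t$. Combining the $L^q$ bound with $|\nabla u|\le Ct^{-1/2}$ gives
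$$\|u(t)-p\|_\infty^{q+m}\,t^{m/2}\le CE_0^{q/2}.$$
This proves (e) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

For any weak solution, (2.2) and the trace theorem show that $u(t)-u_0$ is bounded in $H^s$ and tends to $0$ in $L^2$ as $t\downarrow0$. By interpolation it tends to $0$ in $H^{s'}$ for every $s'<s$.

Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^d$. It suffices to show that, for all small $t$, the projection of $\Sigma_t$ to $\mathbb R^d$ has measure at least some $c>0$. (For $d=0$ this means $\Sigma_t\neq\emptyset$.) Indeed, the projections $x\mapsto x''$ and $(x,t)\mapsto(x'',t)$ are $1$-Lipschitz. On $\mathbb R^d\times\mathbb R$, the measure $\mathcal P^{d+2}$ is a positive multiple of Lebesgue measure.

**The case $s>\frac12$.** Choose a smooth $w:\mathbb R^m\to\mathbb R^2$ that equals $x'$ on $D_2$, is a nonzero constant outside $D_3$, and has $0$ as a regular value. Put $u_0=w/|w|$. Then $\nabla u_0\in L^p$ for all $1\le p<2$, so $\|u_0(\cdot+h)-u_0\|_{L^2}^2\le C_p|h|^p$. Taking $p>2s$ shows that $u_0\in\dot H^s$.

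Fix $s'\in(\frac12,s)$. Polar coordinates in $x'$ and the embedding $H^{s'}(\mathbb S^1)\subset C^0$ give
$$\int_{|x''|<1}\int_{1/2}^1\|u(\cdot,x'',t)-u_0(\cdot,x'')\|^2_{L^\infty(\{|x'|=\rho\})}\,d\rho\,dx''\to0\qquad(t\downarrow0).$$
So for small $t$, and for at least half of the points $x''$ in the unit ball, there is a circle $\{|x'|=\rho\}\times\{x''\}$ on which $|u(t)-u_0|\le1$ a.e. The closed disc bounded by this circle must meet $\Sigma_t$. Otherwise $u(t)$ would be a continuous map from the disc to $\mathbb S^1$ with boundary degree one.

**The case $s<\frac12$.** Fix a unit vector $e$. Let $u_0=e$ on $D_1$ and $u_0=-e$ elsewhere. Then $u_0\in\dot H^s$.

Suppose $u$ takes values in $\{\pm e\}$. Since $u(t)-u_0\to0$ in $L^2$, for small $t$ there is a set of $x''$ of measure at least $c$ such that $u(t)$ takes both values on the line $\mathbb R\times\{x''\}$. Each such line meets $\Sigma_t$. This settles the case $N=\mathbb S^0$.

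For a general sphere and radial $F$, uniqueness and reflection symmetry force $U_\lambda$ to take values in $\mathbb Re$. The limit $u$ then takes values in $\{\pm e\}$, and the same argument applies. ∎
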